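\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,xcolor,mdframed,enumerate,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\aut}{\mathfrak{a}}
\newcommand{\ideal}{\mathfrak{i}}
\newcommand{\summary}[1]{\begin{mdframed}[backgroundcolor=blue!5]#1\end{mdframed}}

\begin{document}
\title{Concurrence and the product theorem for bihamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of bivectors on a vector space is the product of a Kronecker pair and a symplectic pair. Turiel proved that analytic bihamiltonian structures split in the same way at regular points, subject to a necessary condition on the eigenvalues, and that smooth ones need not. We determine the algebraic types for which splitting on an open dense set survives in the smooth category: it can fail exactly when a Kronecker block of size $1$, a Kronecker block of size $3$ and a non-real eigenvalue occur together. We also give a necessary and sufficient condition for an analytic structure to split at an arbitrary point, regular or not.

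The proofs reduce both Poisson structures by a common witness. What replaces analyticity is the concurrence of two reduced foliations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weinstein's splitting theorem \cite{Wei} says that a Poisson manifold is locally the product of a symplectic manifold and a transverse factor. For a \emph{bihamiltonian structure}, that is, a pencil
\[
 \pi_z=\pi_0-z\pi_\infty
\]
of Poisson structures on a manifold $M$, linear algebra suggests an analogue. Each tangent space is a sum of odd-dimensional \emph{Kronecker blocks} and of a \emph{symplectic part}. On the latter, $\pi_z$ is invertible except at finitely many \emph{eigenvalues} $z$. We say that $M$ {\bf splits} at a point if near that point
\[
 M\simeq K\times S,
\]
where $K$ has constant rank and only Kronecker blocks, and $S$ has only a symplectic part. The two factors have well-developed local theories \cite{GZ,Tur94,Tur10}, and it is a classical problem to decide when $M$ splits.

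Two conditions are clearly necessary. First, the point must be {\bf tame}: the number of Kronecker blocks and the dimension of the symplectic part must be constant near it. Near a tame point there are submersions
\[
 M\longrightarrow P\longrightarrow B,
\]
recalled in Section \ref{sec:red}, such that the fibres of $P\to B$ carry the symplectic part. We call $P\to B$ the {\bf reduced family}. Second, if $M$ splits on a dense set, then, wherever the eigenvalues are smooth functions,
\begin{equation}\tag{T}\label{T}
 \parbox{0.8\textwidth}{an eigenvalue which is constant along the fibres of $P\to B$ on some open set is locally constant on that set.}
\end{equation}

Turiel \cite{Tur11} proved that an \emph{analytic} structure satisfying this condition splits on an open dense set of \emph{regular} points, and he left the other points aside. He also found a smooth structure for which the conclusion fails \cite{Tur11b}. This leaves two questions: what happens at non-regular points, and for which algebraic types is the smooth statement true? Our first theorem addresses the former.

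\begin{theorem*}[Splitting criterion]
Let $y\in M$ be tame, and assume one of the following:
\begin{enumerate}[a)]
 \item the structure is holomorphic or real-analytic;
 \item it is smooth, and all eigenvalues near $y$ are real;
 \item it is smooth, the number of real eigenvalues (with multiplicity) is constant near $y$, and the foliations induced on $B$ by $\pi_0$ and $\pi_\infty$ concur.
\end{enumerate}
Then $M$ splits at $y$ if and only if the reduced family is trivial at $y$.
\end{theorem*}

Two foliations \emph{concur} when their sum is a foliation. Eigenvalues may collide or have critical points at $y$, and the Jordan type may jump. Since tameness is necessary, case a) characterizes splitting at every point of an analytic structure. The only tame points which the spectral hypotheses exclude are those of a smooth structure at which eigenvalues leave the real axis. They form a nowhere dense set, and we do not treat them.

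The second theorem settles the latter question. An \emph{algebraic type} lists the sizes of the Kronecker blocks, the Jordan blocks of each eigenvalue, and which eigenvalues are real.

\begin{theorem*}[Smooth product theorem]
The following conditions on an algebraic type are equivalent:
\begin{enumerate}[i)]
 \item every smooth bihamiltonian structure of that type which satisfies \eqref{T} splits on an open dense set;
 \item the type lacks at least one of: a Kronecker block of size $1$, a Kronecker block of size $3$, a non-real eigenvalue.
\end{enumerate}
\end{theorem*}

In particular, i) always holds in corank one and in dimension at most seven, and it fails in dimension eight.

Our reduction can be described in the language of Aguero, Arsie, Frejlich and Mencattini \cite{AAFM}. They show that compatibility survives a reduction with a common witness, that kernels and Magri's recipe supply such witnesses, and that other reductions may destroy it. Here Magri's recipe gives the witness for $M\to P$. The information lost in this reduction is a connection, flat after substituting the recursion operator for $z$, and splitting amounts to trivializing it. For non-real eigenvalues this is a $\bar\partial$-problem. We solve it when concurrence survives on $B$.

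\section{Preliminaries}

\subsection{Pairs of bivectors}
After a linear change of the two generators, we may assume near a tame point that $\pi_\infty$ has maximal rank in the pencil. By the Jordan--Kronecker theorem \cite{Tho,Tur10}, each tangent space is then a direct sum of Kronecker blocks and a symplectic part. A block of size $2k+1$ has a basis $u_0,\dots,u_k,v_1,\dots,v_k$ in which
\begin{equation}\label{block}
 \pi_z=\sum_{j=1}^k v_j\wedge(u_{j-1}-zu_j).
\end{equation}
On the symplectic part, $\pi_\infty$ is invertible.

\subsection{Concurrence}
Two Dirac structures concur if their cotangent product $\circledast$ is Dirac \cite{FMT,AAFM}. For real or complex involutive subbundles one has $\mathrm{Gr}(F)\circledast\mathrm{Gr}(F')=\mathrm{Gr}(F+F')$. Thus $F$ and $F'$ {\bf concur} exactly when $F+F'$ is an involutive subbundle. In this language, the complex Frobenius theorem reads as follows.

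\begin{theorem}[Nirenberg \cite{Nir}]\label{nir}
If a smooth involutive subbundle of a complexified tangent bundle concurs with its conjugate, then in suitable local coordinates $(w,v,u)\in\CC^a\times\RR^b\times\RR^c$ it is spanned by the $\partial_{\bar w_j}$ and the $\partial_{v_j}$.
\end{theorem}

\subsection{Symplectic pairs}
A {\bf symplectic pair} is a bihamiltonian manifold $(S,\nu_z)$ with $\nu_\infty$ the inverse of a symplectic form $\omega$. Its recursion operator $R$, defined by $\nu_0^\sharp=R\nu_\infty^\sharp$, is Nijenhuis: $\Lie_{RV}R=R\,\Lie_VR$. We use the standard consequence that $R^*\dd\mu=\mu\,\dd\mu$ for an eigenvalue $\mu$ of constant multiplicity.

For $f$ holomorphic near the spectrum, put $\omega_{f(R)}=\omega(f(R)\cdot,\cdot)$. This form is closed. Indeed, for $f(R)=(R-z)^{-1}$ it is the inverse of $\nu_z$, and the general case follows from Cauchy's formula.

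Let $\aut$ be the sheaf of vector fields preserving $\omega$ and $R$. It is defined by linear differential equations, so it is stable under differentiation and integration in parameters.

\begin{lemma}\label{module}
If $V,V'\in\aut$, then $f(R)V\in\aut\otimes\CC$ and $[V',f(R)V]=f(R)[V',V]$.
\end{lemma}
\begin{proof}
We have $\Lie_{f(R)V}\omega_{R^k}=\dd\iota_V\omega_{R^kf(R)}=\Lie_V\omega_{R^kf(R)}=0$ for $k=0,1$, and $\Lie_{V'}f(R)=0$.
\end{proof}

\begin{lemma}\label{factor}
Near $s_0$, a symplectic pair is a product with one factor for each real eigenvalue of $R(s_0)$ and one for each conjugate pair $z_0,\bar z_0$. A factor of the second kind underlies a holomorphic symplectic pair with the same automorphisms, whose only eigenvalue at the base point is $z_0$. The sheaf $\aut$ is the sum of those of the factors. The decomposition also holds for smooth families of pairs.
\end{lemma}
\begin{proof}
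Let $e$ run over the real spectral projectors. The closed forms $\omega_e$ have involutive kernels $\ker e$. Hence $S$ is locally the product of their leaf spaces, to which $\omega_e$ and $\omega_{Re}$ descend. A vector field preserving $R$ preserves these foliations, so it is a sum of fields on the factors.

On a factor of the second kind, let $e'$ be the projector for $z_0$. Then $\ker\omega_{e'}$ is the bundle $T^{0,1}$ of a complex structure, and the closed $(2,0)$-forms $\omega_{e'}$, $\omega_{Re'}$ are holomorphic. In a family, Theorem \ref{nir} gives fibrewise holomorphic coordinates.
\end{proof}

\subsection{Gauge transformations}
Let $(Q,q_0)$ be a pointed manifold. A {\bf gauge transformation} is a germ at $(q_0,s_0)$ of a map $G(q,s)=(q,g_q(s))$, where each $g_q$ preserves $\omega$ and $R$, and $g_{q_0}=\mathrm{id}$. For a vector field $X$ on $Q$ and an $\aut$-valued one-form $A$, put
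\[
 \theta_G(X)=G^*X-X\in\aut,\qquad A^G=G^*A+\theta_G.
\]
Then $A^{GH}=(A^G)^H$, and the curvature $\dd A+\frac12[A,A]$ transforms by $G^*$. When $S$ is holomorphic, $\aut$ is a complex Lie algebra and we extend these forms $\CC$-linearly to complex vectors.

The {\bf generator} of a path $G_t$, $G_0=\mathrm{id}$, is the field $\xi_t\in\aut$ such that $G_t^{-1}$ is the flow of $-\xi_t$. Any $\xi_t$ vanishing over $q_0$ generates a path defined for $0\le t\le1$. We have
\begin{equation}\label{transport}
 \tfrac{\dd}{\dd t}A^{G_t}=[\xi_t,A^{G_t}]-\dd\xi_t,\qquad
 \tfrac{\dd}{\dd t}(G_t)_*C_t=(G_t)_*\big(\dot C_t-[\xi_t,C_t]\big).
\end{equation}
By the second formula, solutions of $\dot C_t=[\xi_t,C_t]+\beta_t$ are determined by $C_0$, and
\begin{equation}\label{duhamel}
 \theta_{G_1}=-G_1^*\int_0^1(G_t)_*\dd\xi_t\,\dd t.
\end{equation}

\section{Reduction by Magri's recipe}\label{sec:red}

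\summary{We construct the reduced family and encode what the reduction forgets in a connection. Everything takes place near a tame point $y$.}

Let $E\subset TM$ be spanned by the vectors $v_j$ of all blocks, and let $E'$ be the sum of $E$ and the symplectic part. By \eqref{block},
\[
 (E')^\circ=\sum_z\ker\pi_z,\qquad E=\sum_z\pi_\infty^\sharp(\ker\pi_z),
\]
where $z$ runs over any $\dim M$ distinct real numbers which are not eigenvalues. So $E$ is a sum of Magri's recipes in the sense of \cite{AAFM}. Tameness says that $E$ and $E'$ have constant rank.

Differentials of Casimirs span $(E')^\circ$, so $E'$ is a foliation. Let $q:M\to B$ be its local leaf space, and $b=q(y)$. For every member of the pencil, \eqref{block} shows that functions on $B$ commute and that their Hamiltonian fields span $E$. Hence $E$ is a foliation. The functions on $P=M/E$ form the centralizer of the functions on $B$, and therefore a subalgebra for every bracket. In other words, $E$ is a common witness.

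The reduced pencil $\nu_z$ on $P$ makes the fibres of $P\to B$ symplectic pairs. Let $(S,s_0)$ be the fibre through the image of $y$.

\begin{definition}
A {\bf trivialization} of the reduced family is a germ of diffeomorphism $B\times S\to P$ over $B$ which is the identity over $b$ and an isomorphism of pairs on each fibre. The family is {\bf trivial} at $y$ if one exists.
\end{definition}

\begin{lemma}\label{coords}
Let $m=\operatorname{rank}E$. There are vector fields $X_i,Y_i$ on $B$ and fibre coordinates $p_i$ for $M\to P$, $1\le i\le m$, such that the fields $L_i=X_i-zY_i$ are independent for every complex $z$, and
\begin{gather}
 \{F,g\}_z=\sum_i\frac{\partial F}{\partial p_i}L_ig,\label{Fg}\\
 [L_i,L_j]=\sum_kc_{ij}^kL_k,\qquad
 \{p_i,p_j\}_z=\sum_kc_{ij}^kp_k+\sigma_{ij}-z\sigma'_{ij}.\label{pp}
\end{gather}
Here $F$ is any function on $M$ and $g$ any function on $B$. The $c_{ij}^k$ are functions on $B$, affine in $z$, and $\sigma_{ij},\sigma'_{ij}$ are functions on $P$.
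\end{lemma}
\begin{proof}
By \eqref{block}, $q_*\pi_z^\sharp$ induces an injection $\phi_z:E^*\to q^*TB$ for every $z\in\CC P^1$. For $z$ in a real interval free of eigenvalues, the foliation $\operatorname{im}\pi_z^\sharp\supset E'$ projects to a foliation $\mathcal F_z$ of $B$. Let
\[
 \Phi=\{(X,Y)\in TB\oplus TB\ |\ X-zY\in\mathcal F_z\text{ for all such }z\}.
\]
The map $(\phi_0,\phi_\infty):E^*\to q^*\Phi$ is bijective. Indeed, the condition $X-zY\in\operatorname{im}\phi_z$ is algebraic in $z$, so for $(X,Y)\in\Phi$ it holds on all of $\CC P^1$. The preimage $\phi_z^{-1}(X-zY)$ is then holomorphic on $\CC P^1$, hence constant.

Choose a frame $(X_i,Y_i)$ of $\Phi$, with dual frame $V^i$ of $E$. Then $\pi_z^\sharp\dd g=-\sum(L_ig)V^i$. So the $V^i$ are combinations of commuting Hamiltonian fields with coefficients from $B$, and they commute. Writing $V^i=\partial_{p_i}$ gives \eqref{Fg}. The Jacobi identity for $p_i,p_j,g$ now reads $[L_i,L_j]=\sum_k\partial_{p_k}\{p_i,p_j\}_zL_k$, which gives \eqref{pp}.
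\end{proof}

The involutive bundles $\mathcal F_z=\langle L_i\rangle$ and $\mathcal F_\infty=\langle Y_i\rangle$ form the {\bf web} of $M$.

\begin{definition}
The web {\bf concurs} if $D=\mathcal F_0+\mathcal F_\infty$ is a foliation near $b$.
\end{definition}

For non-real $z$ we have $\mathcal F_z+\overline{\mathcal F_z}=D\otimes\CC$. So the web concurs exactly when $\mathcal F_z$ concurs with its conjugate.

\begin{lemma}\label{types}
If the sizes of the Kronecker blocks are constant near $y$ and do not include both $1$ and $3$, then the web concurs.
\end{lemma}
\begin{proof}
The bundle $D$ is spanned by the images of the $u_j$ in blocks of size at least $3$, so it has constant rank. Without blocks of size $1$ it is $TB$.

Suppose there are no blocks of size $3$. The bracket induces a tensor $\rho:\wedge^2D\to TB/D$ which vanishes on every $\mathcal F_z$. Take two blocks, possibly equal, with vectors $u_0,\dots,u_k$ and $u'_0,\dots,u'_l$, where $k,l\ge2$, and put $\rho_{ij}=\rho(u_i,u'_j)$. Expanding $\rho(u_{i-1}-zu_i,u'_{j-1}-zu'_j)=0$ gives
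\[
 \rho_{i-1,j-1}=\rho_{ij}=0,\qquad \rho_{i-1,j}=-\rho_{i,j-1}\qquad(1\le i\le k,\ 1\le j\le l).
\]
The first equations leave only $\rho_{0l}$ and $\rho_{k0}$. The last give $\rho_{0l}=-\rho_{1,l-1}=0$ and $\rho_{k0}=-\rho_{k-1,1}=0$.
\end{proof}

\begin{proposition}\label{connection}
A trivialization determines $\aut$-valued functions $W_1,\dots,W_m$ on $B$ with the following properties.
\begin{enumerate}[i)]
 \item There are $\aut$-valued functions $\Theta_{ij}$ on $B$ such that
 \begin{equation}\label{flat}
  L_iW_j-L_jW_i+[W_i,W_j]-\sum_kc_{ij}^kW_k=(R-z)\Theta_{ij}.
 \end{equation}
 \item Composing the trivialization with a gauge transformation $H$ over $B$ replaces $W_i$ by
 \begin{equation}\label{change}
  H^*W_i+\theta_H(X_i)-R\,\theta_H(Y_i).
 \end{equation}
 \item $M$ splits at $y$ if and only if some trivialization has $W_1=\dots=W_m=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
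By \eqref{Fg} and the Jacobi identity, $\{p_i,\cdot\}_z$ preserves the functions on $P=B\times S$. It defines a lift of $L_i$ which preserves $\nu_z$. In particular $\{p_i,\cdot\}_\infty-Y_i$ is vertical and preserves $\omega$, so it equals $\nu_\infty^\sharp\dd h_i$ for a function $h_i$ on $P$. After replacing $p_i$ by $p_i-h_i$, we have on $P$
\[
 \{p_i,\cdot\}_z=L_i+W_i,
\]
with $W_i$ vertical and independent of $z$. It preserves every $\nu_z$, so it lies in $\aut$. The remaining freedom is to add to $p_i$ a function on $B$, which does not affect $W_i$.

Apply the Jacobi identity to $p_i$, $p_j$ and a function on $S$. It shows that the left side of \eqref{flat} equals $(R-z)\nu_\infty^\sharp\dd(\sigma_{ij}-z\sigma'_{ij})$. That side is affine in $z$ with coefficients in $\aut$. Hence $\sigma'_{ij}$ is a function on $B$, and $\Theta_{ij}=\nu_\infty^\sharp\dd\sigma_{ij}$ lies in $\aut$. This proves i).

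After composing with $H$, the lift becomes $L_i+\theta_H(X_i)-z\theta_H(Y_i)+H^*W_i$. Normalizing $p_i$ again subtracts $(R-z)\theta_H(Y_i)$, which proves ii).

If all $W_i$ vanish, so do the $\Theta_{ij}$, and the $\sigma_{ij}$ are functions on $B$. The $p_i$ and the functions on $B$ then define a Kronecker factor commuting with $S$. Conversely, a product $K\times S$ has an obvious trivialization, for which the $p_i$ can be chosen on $K$. Then $W_i=0$.
\end{proof}

\section{Connections with a spectral parameter}

\summary{We trivialize the connection modulo $z-R$ by a gauge transformation which depends on $z$. This is where concurrence is used.}

We consider solutions $W_i$ of \eqref{flat} in three settings.
\begin{itemize}
 \item[(H)] All objects are holomorphic, and $\KK=\CC$.
 \item[(R)] All objects are smooth, $R$ has real spectrum near $s_0$, and $\KK=\RR$.
 \item[(C)] The web is smooth and concurs, $S$ is a holomorphic pair whose only eigenvalue at $s_0$ is $z_0\notin\RR$, and $\KK=\CC$. Objects are smooth, and holomorphic along $S$.
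\end{itemize}
Let $Q=B\times\KK$, with coordinates $(x,z)$, and let $\Sigma$ be the spectrum of $R(s_0)$. We take germs along the finite set $\{b\}\times\Sigma\times\{s_0\}$. Let $\mathfrak g$ be the Lie algebra of germs of $\aut$-valued functions on $Q$. By Lemma \ref{module},
\[
 \ideal=(z-R)\mathfrak g
\]
is an ideal. It is stable under gauge transformations. Multiplication by $z-R$ is injective on $\mathfrak g$, since $z-R$ is invertible on a dense set.

Let $\mathcal V$ be the involutive bundle on $Q$ spanned by the $L_i$ and, in setting (C), also by $\partial_{\bar z}$. Its sections kill $z$, so they preserve $\ideal$. Define a one-form along $\mathcal V$ by
\[
 A(L_i)=W_i,\qquad A(\partial_{\bar z})=0.
\]
By \eqref{flat}, its curvature takes values in $\ideal$.

\begin{lemma}\label{dbar}
In setting (C), let $w$ be a complex coordinate in a chart of $Q$ centred at $(b,z_0)$. Let $\kappa=1$, or let $\kappa=z-R$ and $w=z-z_0$. For each $a\in\mathfrak g$ there is a path $G_t$, with generator $\kappa\eta_t$, $\eta_t\in\mathfrak g$, such that
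\[
 G_1^*(\kappa a)+\theta_{G_1}(\partial_{\bar w})=0.
\]
Any constant complex vector field in the other coordinates which kills $a$ also kills $\eta_t$.
\end{lemma}
\begin{proof}
Choose a ball $|s|<\rho$ in $S$ and a neighbourhood in $Q$ on which $|a|,|\kappa|\le C$, with $C\ge1$, and on which all their derivatives are bounded. For $f$ supported in $|w|\le\varepsilon$, let $T_0f$ be the Cauchy transform in $w$, and $Tf=T_0f-(T_0f)|_{w=0}$. Then $\partial_{\bar w}Tf=f$, and $T_0$ and $T$ have sup-norm at most $4\varepsilon$.

Let $\chi(w)\in[0,1]$ be a cutoff supported in $|w|\le\varepsilon$ and equal to $1$ near $0$. We solve
\[
 \dot a_t=\kappa[Ta_t,a_t],\qquad a_0=\chi a,
\]
by a series $a_t=\sum t^na^{(n)}$, where
\[
 (n+1)a^{(n+1)}=\kappa\sum_{i+j=n}[Ta^{(i)},a^{(j)}].
\]
Each $a^{(n)}$ is $\aut$-valued and supported in $|w|\le\varepsilon$.

Put $\|f\|_n=\sup(\rho-|s|)^n|f|$. Cauchy's inequality on discs of radius $(\rho-|s|)/(n+1)$ gives $\|D_sf\|_{n+1}\le e(n+1)\|f\|_n$. Therefore
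\[
 \|a^{(n+1)}\|_{n+1}\le 8eC\varepsilon\sum_{i+j=n}\|a^{(i)}\|_i\|a^{(j)}\|_j.
\]
The $n$-th Catalan number is at most $4^n$, so $\|a^{(n)}\|_n\le C(32eC^2\varepsilon)^n$.

The term $a^{(n)}$ is multilinear in $n+1$ copies of $a_0$ and $n$ copies of $\kappa$. A coordinate derivative on $Q$ passes through $T$, at worst turning it into $T_0$. A derivative of order $k$ thus gives $(2n+1)^k$ expressions of the same kind, each with at most $k$ differentiated arguments. Their sum has norm at most $C_{k,\varepsilon}(2n+1)^k(32eC^2\varepsilon)^n$. Hence, once $64eC^2\varepsilon<\rho$, the series converges with all derivatives for $|t|\le1$ and $|s|<\rho/2$.

Let $\eta_t=Ta_t$. It vanishes at $w=0$, so $\xi_t=\kappa\eta_t$ generates a path $G_t$. Since $\kappa\dot a_t=[\xi_t,\kappa a_t]$, we have $\kappa a_t=G_t^*(\kappa a_0)$. By \eqref{transport}, $C_t=t\kappa a_t+\theta_{G_t}(\partial_{\bar w})$ satisfies
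\[
 \dot C_t=[\xi_t,C_t]+\kappa a_t-\partial_{\bar w}\xi_t=[\xi_t,C_t],\qquad C_0=0.
\]
So $C_1=0$, as required. The last assertion follows from the recursion.
\end{proof}

\begin{proposition}\label{modulo}
In each of the three settings there is a gauge transformation $G$ over $Q$ such that $A^G(L_i)\in\ideal$ for all $i$. It is holomorphic in $z$ if $\KK=\CC$, and it is the identity over $x=b$.
\end{proposition}
\begin{proof}
We work near one point of $\{b\}\times\Sigma$ at a time.

\smallskip\noindent\emph{Step 1. Coordinates.} The bundle $\mathcal V$ has a frame $\partial_1,\dots,\partial_k$ of coordinate fields. In (H) and (R) this is the Frobenius theorem. In (C), concurrence of the web makes $\mathcal V+\overline{\mathcal V}=(D\oplus T\KK)\otimes\CC$ involutive. So Theorem \ref{nir} applies, and each $\partial_j$ has the form $\partial_v$ or $\partial_{\bar w}$. Write $A_j=A(\partial_j)$.

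\smallskip\noindent\emph{Step 2. Induction.} We show that $A$ is gauge equivalent to an $\ideal$-valued form. Adding an $\ideal$-valued form to $A$ affects neither this claim nor the hypothesis on the curvature. By induction we may thus assume $A_i=0$ for $i<j$.

The curvature condition gives $\partial_iA_j=(z-R)\beta_i$ for $i<j$. Injectivity of $z-R$ gives $\partial_i\beta_l=\partial_l\beta_i$. The integral formulas of the Poincar\'e--Dolbeault lemma provide $\gamma\in\mathfrak g$ with $\partial_i\gamma=\beta_i$. Subtracting $(z-R)\gamma$ from $A_j$, we arrange that $\partial_iA_j=0$ for $i<j$.

If $\partial_j=\partial_v$, the flow of $\partial_v+A_j$ starting on $v=0$ defines $G$ with $A^G_j=0$. For $i<j$, the component $A_i^G$ vanishes on $v=0$. It is independent of $v$ because the $(i,j)$ component of the curvature is zero. So $A_i^G=0$.

If $\partial_j=\partial_{\bar w}$, apply Lemma \ref{dbar} with $\kappa=1$ and $a=A_j$. Then $A_j^G=0$, and $A_i^G=\theta_G(\partial_i)=0$ for $i<j$ by \eqref{duhamel}. This completes the induction.

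\smallskip\noindent\emph{Step 3. Holomorphy.} Return to the original $A$ and the coordinates $(x,z)$. In (C), Step 2 gives $A^G(\partial_{\bar z})=(z-R)a$. Apply Lemma \ref{dbar} with $\kappa=z-R$, and compose $G$ with the resulting $G_1$. By \eqref{duhamel}, the components $A^G(L_i)$ stay in $\ideal$. Now $\theta_G(\partial_{\bar z})=A^G(\partial_{\bar z})=0$, which means that $G$ is holomorphic in $z$.

Finally, compose $G$ on the right with the inverse of $G|_{x=b}$. This factor is independent of $x$, so the components $A^G(L_i)$ again stay in $\ideal$.
\end{proof}

\section{The splitting criterion}

\summary{We remove the spectral parameter by substituting $R$ for $z$.}

\begin{lemma}\label{division}
Let $\xi\in\mathfrak g$, holomorphic in $z$ if $\KK=\CC$. There is a unique $\hat\xi\in\mathfrak g$, independent of $z$, with $\xi-\hat\xi\in\ideal$. It depends smoothly on additional parameters. The map $\xi\mapsto\hat\xi$ preserves brackets, and
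\[
 \widehat{L_i\xi}=X_i\hat\xi-R\,Y_i\hat\xi.
\]
\end{lemma}
\begin{proof}
If $\KK=\CC$, write
\[
 \xi(z)=\frac1{2\pi i}\oint\frac{\xi(\zeta)}{\zeta-z}\,\dd\zeta,
\]
over small circles around $\Sigma$. If $\KK=\RR$, cut $\xi$ off away from $\Sigma$. Borel's construction gives a compactly supported extension $\tilde\xi$ to complex $\zeta$, with values in $\aut\otimes\CC$, such that $\partial_{\bar\zeta}\tilde\xi$ vanishes to infinite order on $\RR$. Write
\[
 \xi(z)=-\frac1\pi\int_{\CC}\frac{\partial_{\bar\zeta}\tilde\xi(\zeta)}{\zeta-z}\,\dd^2\zeta.
\]
In either formula, substitute
\[
 (\zeta-z)^{-1}=(\zeta-R)^{-1}+(z-R)(\zeta-z)^{-1}(\zeta-R)^{-1}.
\]
In setting (R) the spectrum is real, so every derivative of the two kernels grows at most like a power of $|\operatorname{Im}\zeta|^{-1}$. Both integrals are therefore smooth, and we may take their real parts. They are $\aut$-valued by Lemma \ref{module}. This proves existence.

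If $V\in\ideal$ is independent of $z$, then at each point $(z-R)^{-1}V$ is a rational function of $z$ without poles which vanishes at infinity. So $V=0$, which proves uniqueness. The remaining claims follow from uniqueness, since $\ideal$ is an ideal stable under the $L_i$.
\end{proof}

\begin{proposition}\label{gauge}
In each of the three settings there is a gauge transformation $H$ over $B$ for which \eqref{change} vanishes for all $i$.
\end{proposition}
\begin{proof}
Take $G$ from Proposition \ref{modulo} and coordinates $x$ centred at $b$. The path $G_t(x,z)=G(tx,z)$ starts at the identity, and its generator $\xi_t$ vanishes over $x=b$. So $\hat\xi_t$ generates a path $H_t$ of gauge transformations over $B$. By \eqref{transport} and Lemma \ref{division}, both $\widehat{A^{G_t}(L_i)}$ and $\widehat{A^{H_t}(L_i)}$ solve
\[
 \dot C_t=[\hat\xi_t,C_t]-X_i\hat\xi_t+R\,Y_i\hat\xi_t,\qquad C_0=W_i.
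\]
Hence they coincide. At $t=1$ the first is zero, and the second is \eqref{change} for $H=H_1$.
\end{proof}

\begin{theorem}[Splitting criterion]\label{criterion}
Under any of the hypotheses a), b), c) of the Introduction, $M$ splits at a tame point $y$ if and only if the reduced family is trivial at $y$.
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency, Proposition \ref{connection} shows that it is enough to make \eqref{change} vanish. Proposition \ref{gauge} does this in the holomorphic case and in case b).

In the real-analytic case we complexify. Near a real eigenvalue, the construction of $G$ in Proposition \ref{modulo} can be carried out over $\RR$. Near two conjugate eigenvalues we choose conjugate germs. By uniqueness in Lemma \ref{division}, $\hat\xi_t$ is then real, and so is $H$.

In case c), decompose $S$ and $\aut$ by Lemma \ref{factor}. Then \eqref{flat} and \eqref{change} decompose too. As the number of real eigenvalues is constant, every factor is in setting (R) or (C). Take the product of the transformations given by Proposition \ref{gauge}.
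\end{proof}

\section{Triviality of the reduced family}\label{sec:trivial}

\summary{We show that \eqref{T} makes the reduced family trivial on an open dense set. This proves the positive half of the smooth product theorem.}

In this section, forms and $\dd$ are taken along the fibres of a family of symplectic pairs. The fibres are real or holomorphic. We use only flows, the Frobenius theorem and the Poincar\'e lemma, which allow smooth and holomorphic parameters.

A family is trivial as soon as every coordinate field $\partial_t$ of the base has a lift preserving the pairs, since one can then compose the flows of the lifts. In fibred coordinates, write a dot for $\partial_t$. The lift $\partial_t-V$ preserves the pairs exactly when $\gamma=\iota_V\omega$ satisfies
\begin{equation}\label{moser}
 \dd\gamma=\dot\omega,\qquad \dd(R^*\gamma)=\dot\omega_R.
\end{equation}

Suppose first that $R=N$ is nilpotent, of constant Jordan type. Put
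\[
 \omega_j=\omega_{N^j},\qquad K_j=\ker N^j=\ker\omega_j,\qquad I=\operatorname{im}N.
\]
These are foliations, since $\omega_j$ is closed and $I=\operatorname{im}\nu_0^\sharp$. The identity $\Lie_{N^jU}N=N^j\Lie_UN$ gives
\begin{equation}\label{KI}
 [U,NV]-N[U,V]\in K_j\qquad\text{for }U\in K_j.
\end{equation}
Hence $K_j$ and $I$ concur.

\begin{lemma}\label{descend}
Let $j\ge1$ and $c\in\{0,1\}$. Suppose that a one-form $\beta$ vanishes on $K_j$, and that $\dd\beta=c\dot\omega_j$ and $\dd(N^*\beta)=c\dot\omega_{j+1}$. Then there is a one-form $\alpha$ vanishing on $K_{j-1}$ with $N^*\alpha=\beta$ and $\dd\alpha=c\dot\omega_{j-1}$.
\end{lemma}
\begin{proof}
Define $\alpha$ along the foliation $K_{j-1}+I$ by $\alpha(U+NV)=\beta(V)$. This is well defined because $\beta$ vanishes on $K_j$. For $U,U'\in K_{j-1}$, equation \eqref{KI} and the Nijenhuis identity give
\begin{gather*}
 \dd\alpha(U,U')=0,\qquad \dd\alpha(U,NV)=\dd\beta(U,V),\\
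 \dd\alpha(NV,NV')=\dd\beta(NV,V')+\dd\beta(V,NV')-\dd(N^*\beta)(V,V').
\end{gather*}
Differentiating $\omega_{j-1}(U,U')=0$ and $\omega_{k+1}=\omega_k(N\cdot,\cdot)=\omega_k(\cdot,N\cdot)$ in $t$ gives
\begin{gather*}
 \dot\omega_{j-1}(U,U')=0,\qquad \dot\omega_{j-1}(U,NV)=\dot\omega_j(U,V),\\
 \dot\omega_{j-1}(NV,NV')=\dot\omega_j(NV,V')+\dot\omega_j(V,NV')-\dot\omega_{j+1}(V,V').
\end{gather*}
So $\dd\alpha=c\dot\omega_{j-1}$ along $K_{j-1}+I$. By the leafwise Poincar\'e lemma, a primitive of $c\dot\omega_{j-1}$ can be corrected by an exact form so that it extends $\alpha$.
\end{proof}

\begin{proposition}\label{generic}
If \eqref{T} holds, the reduced family is trivial on an open dense set.
\end{proposition}
\begin{proof}
Triviality is an open condition, so it suffices to find a point of triviality in any open set. Shrinking that set and using Lemma \ref{factor}, we may assume that there is a single eigenvalue $\mu$, of constant Jordan type, over $\KK=\RR$ or $\CC$. By \eqref{T}, we may also assume that $\mu$ is constant or that its fibrewise differential $\dd\mu$ has no zeros. Put $N=R-\mu$.

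\smallskip\noindent\emph{Case 1: $\mu$ is constant.} We may replace $R$ by $N$. Let $N^l=0$. Start from $\beta=0$ at $j=l$, and apply Lemma \ref{descend} with $c=1$ for $j=l,\dots,1$. The last form obtained solves \eqref{moser}.

\smallskip\noindent\emph{Case 2: $\dd\mu\ne0$.} Since $N^*\dd\mu=0$, the Hamiltonian field $Z$ of $\mu$ lies in $\aut$, and $NZ=0$. The forms $\tau_k=\omega(N^k\cdot,\cdot)$ satisfy
\begin{equation}\label{tau}
 \dd\tau_{k+1}=-(k+1)\,\dd\mu\wedge\tau_k.
\end{equation}
So the quotients by $Z$ of the level sets of $\mu$ form a family of nilpotent pairs over $B\times\KK$. After shrinking, it has constant Jordan type. By Case 1 it is trivial. Denote its fibre by $S'$, with operator $N'$ and forms $\omega'_k$.

The form $\omega-\omega'_0$ is closed and vanishes on the level sets of $\mu$. It therefore equals $\dd\mu\wedge\dd\zeta$, for a function $\zeta$ which completes the coordinates. The forms $\tau_{k+1}$ are basic for $Z$. Hence there is a vector field $\Xi$ on $S'$, depending on $\mu$ and on the point of $B$, such that
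\[
 N\partial_\mu=\Xi,\qquad \tau_{k+1}=\omega'_{k+1}+\dd\mu\wedge\iota_\Xi\omega'_k.
\]
By \eqref{tau}, $\Lie_\Xi\omega'_k=(k+1)\omega'_k$. Thus $\Lie_\Xi N'=N'$, and $\dot\Xi$ preserves the pair on $S'$.

If $S'$ is a point, we are done. Otherwise, let $l$ be the nilpotency index of $N'$. Since $\dd\iota_\Xi\omega'_{l-1}=l\,\omega'_{l-1}\neq0$ on $S'$, we may shrink again so that $\Xi$ is nowhere in $K_{l-1}=\ker N'^{\,l-1}$.

Let $\mathcal C$ be the space of germs of one-forms $\alpha$ on $S'$, depending on the same parameters as $\Xi$, such that $\alpha$ and $N'^*\alpha$ are closed. These are the forms $\iota_V\omega'_0$ with $V$ preserving the pair, so $N'^*\mathcal C\subset\mathcal C$ by Lemma \ref{module}. If $h$ is a primitive along $S'$ of $\alpha\in\mathcal C$, then $R^*\dd h=\mu\,\dd h+N'^*\alpha+\alpha(\Xi)\dd\mu$. So
\[
 \dd(R^*\dd h)=\dd\mu\wedge\mathcal D\alpha,\qquad \mathcal D=1+N'^*\partial_\mu-\Lie_\Xi.
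\]
Also $\dot\omega=0$ and $\dot\omega_R=\dd\mu\wedge\iota_{\dot\Xi}\omega'_0$, where $\iota_{\dot\Xi}\omega'_0\in\mathcal C$. To solve \eqref{moser} with $\gamma=\dd h$, it thus suffices to show that $\mathcal D:\mathcal C\to\mathcal C$ is onto.

Filter $\mathcal C$ by $\mathcal C_j=\mathcal C\cap\ker(N'^*)^j$. By Lemma \ref{descend} with $c=0$, the map $(N'^*)^j$ identifies $\mathcal C_{j+1}/\mathcal C_j$ with the closed one-forms on the leaf space of $K_j+I$. The operator $\mathcal D$ preserves the filtration and acts on this quotient by $j+1-\Lie_\Xi$. The field $\Xi$ projects to that leaf space, because its flow rescales $N'$. For $j<l$ the projection has no zeros, because $K_j+I\subset K_{l-1}$. So $j+1-\Lie_\Xi$ is onto on functions, and hence on closed one-forms. Therefore $\mathcal D$ is onto.
\end{proof}

\begin{theorem}\label{smooth}
Let $M$ be a smooth bihamiltonian manifold. Suppose that, near each point of a dense set of tame points, either all eigenvalues are real or the web concurs. Then $M$ splits on an open dense set if and only if \eqref{T} holds.
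\end{theorem}
\begin{proof}
In a product, the eigenvalues are functions on $S$, so \eqref{T} is necessary. Conversely, the number of real eigenvalues is locally constant on an open dense set. Apply Proposition \ref{generic} and Theorem \ref{criterion} there.
\end{proof}

Together with Lemma \ref{types}, this proves that ii) implies i) in the smooth product theorem.

\section{Further comments and examples}

\subsection{Webs which do not concur}
The next result proves that i) implies ii), and so completes the smooth product theorem.

\begin{theorem}\label{lewy}
Suppose a pair of bivectors on $\RR^n$ has Kronecker blocks of sizes $1$ and $3$ and a non-real eigenvalue $z_0$. Then there is a smooth bihamiltonian structure on $\RR^n$, linearly isomorphic to this pair at every point, whose reduced family is trivial and which splits at no point.
\end{theorem}
\begin{proof}
Let $(S,\nu_z)$ be the symplectic part, and $(K',\pi'_z)$ the sum of the remaining Kronecker blocks, both with constant coefficients. On $\RR^3$, define real vector fields $X,Y$ by
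\[
 X-z_0Y=\partial_{x_1}+i\partial_{x_2}-2i(x_1+ix_2)\partial_{x_3}.
\]
By Lewy's theorem \cite{Lewy}, there is a smooth $f:\RR^3\to\CC$ such that $(X-z_0Y)u=f$ has no smooth solution on any nonempty open set.

Choose a nonzero real-linear map $\ell:S\to\CC$ with $\ell\circ R=z_0\ell$. It is onto because $z_0\notin\RR$. Choose a smooth $W:\RR^3\to S$ with $\ell\circ W=f$, and view $W(x)$ as a constant vector field on $S$. On $\RR^3\times\RR_p\times S\times K'$, put
\[
 \pi_z=\partial_p\wedge(X+W-zY)+\nu_z+\pi'_z.
\]
The two fields in the first term commute and preserve $\nu_z+\pi'_z$, so every $\pi_z$ is Poisson. The vectors $X+W$, $Y$, $\partial_p$ span a block of size $3$, and $\partial_{x_3}$ spans a block of size $1$. The reduced family is trivial, and Proposition \ref{connection} attaches the field $W$ to the frame element $(X,Y)$.

Suppose the structure splits somewhere. Then \eqref{change} vanishes for some $H(x,s)=(x,h_x(s))$. Applying $H_*$ gives $Xh-R\,Yh=W$. Fix $s$ and the base coordinates coming from $K'$. Then $u=\ell\circ h$ solves $(X-z_0Y)u=f$, a contradiction.
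\end{proof}

\subsection{Non-regular points}
The criterion applies, for instance, at non-degenerate collisions of eigenvalues.

\begin{proposition}\label{collision}
Let $y$ be a tame point of an analytic structure, and write $\det(z-R)=(z^n+a_1z^{n-1}+\dots+a_n)^2$. If $\dd a_1,\dots,\dd a_n$ are independent along the fibre of the reduced family at $y$, then $M$ splits at $y$.
\end{proposition}
\begin{proof}
We solve \eqref{moser} over $\CC$; in the real case, take real parts. The roots $\mu_i$ are distinct on a dense set, where $R^*\dd\mu_i=\mu_i\dd\mu_i$. So the $a_i$ commute, and $R^*$ acts on the $\dd a_i$ by a matrix depending only on $a$.

Complete the $a_i$ to fibrewise Darboux coordinates. Then $\dot\omega=0$. The closed form $\beta=\dot\omega_R$ kills the Hamiltonian fields of the $a_i$, so it is a form in the variables $a$ alone. Its pullback to the variables $\mu$ is invariant under the permutations fixing the base point. Hence
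\[
 \beta=\sum_{i<j}(\mu_j-\mu_i)\,b_{ij}\,\dd\mu_i\wedge\dd\mu_j,
\]
with $b_{ij}=b_{ji}$ holomorphic. Both $\beta$ and $\dot\omega_{R^2}=\beta(R\cdot,\cdot)+\beta(\cdot,R\cdot)$ are closed. For distinct $i,j,k$, this says that the cyclic sums of $(\mu_j-\mu_i)\partial_kb_{ij}$ and of $(\mu_j^2-\mu_i^2)\partial_kb_{ij}$ vanish. So $\partial_kb_{ij}$ is symmetric in $i,j,k$.

Termwise integration of Taylor series now gives $h$ with $\partial_i\partial_jh=b_{ij}$ for $i\ne j$. After averaging over the permutations, $h$ is a function of $a$. Then $\gamma=\dd h$ solves \eqref{moser}, and Theorem \ref{criterion} applies.
\end{proof}

\begin{example}
At non-regular points, \eqref{T} cannot replace triviality. On $\RR^3$, take $\pi_\infty=\partial_{x_1}\wedge\partial_{x_2}$ and $\pi_0=\mu\pi_\infty$, with $\mu=e^{x_3}x_1x_2$. All points are tame and \eqref{T} holds. On the $x_3$-axis, the Hamiltonian field of $\mu$ vanishes, and its fibrewise linear part has eigenvalues $\pm e^{x_3}$. So the family is not trivial there, and the structure does not split there.
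\end{example}

\subsection{Comparison with the literature}
\begin{enumerate}[I)]
 \item The closest work is Turiel's \cite{Tur11}, where $E'$ and $E$ appear as the primary and secondary axes and $P$ carries a \emph{Veronese flag}. He uses analyticity to handle non-real eigenvalues. We claim no novelty at regular points when the structure is analytic or the spectrum is real. To our knowledge, the results at non-regular points and the smooth splitting for non-real eigenvalues are new. The reduction to $P$ is also studied by Kozlov \cite{Koz}.

 \item The use of Lewy's equation against splitting is due to Turiel \cite{Tur11b}. Theorem \ref{lewy} extends it to every type not covered by Theorem \ref{smooth}. Its line fields $X,Y$ span a contact structure, like those in the example of \cite{AAFM} where Dirac reduction destroys concurrence.

 \item Concurrence was introduced in \cite{FMT}. Witnesses and Magri's recipe, as developed in \cite{AAFM}, go back to \cite{MR,CMP}. Comparing a complex structure with its conjugate through a Dirac product also appears in \cite{AAFM}. For fixed $z$, the data of Proposition \ref{connection} resemble Vorobjev's coupling data \cite{Vor}.

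 \item Section \ref{sec:trivial} is a version with parameters of the rigidity underlying Turiel's classification of symplectic pairs \cite{Tur94}. Proposition \ref{collision} has the same relation to the normal form of Bolsinov, Konyaev and Matveev \cite{BKM}.

 \item Proposition \ref{modulo} follows the induction of Koszul and Malgrange \cite{KM}, with a Lie algebra of vector fields in place of matrices. The norms in Lemma \ref{dbar} are Nagumo's \cite{Nag}. The real case of Lemma \ref{division} uses the Dyn'kin--Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS}.
\end{enumerate}

\end{document}
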